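\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\mon}{\text{-}\mathrm{mon}}
\newcommand{\exh}{\text{-}\mathrm{exh}}
\newcommand{\PMI}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{MI}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\pone}{\prec_{\Sigma_1}}
\newcommand{\ptwo}{\prec_{\Sigma_2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[$\Sigma_2$-extendibility and monotone induction]{$\Sigma_2$-extendibility and the closure ordinals of projective monotone induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

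\begin{abstract}
We determine the closure ordinal of (lightface) $\Pi^1_2$ monotone induction, for which bounds were given by Martin and by Aguilera and Welch. It is the least stable $\kappa$ such that $L_\kappa$ satisfies every $\Sigma_2$ sentence true in all $\Sigma_2$-extendible levels of $L$. Under projective determinacy the same description, read in the mice $M_n$, gives the closure ordinals of monotone $\Sigma^1_3,\Pi^1_4,\Sigma^1_5,\dots$ induction.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we compute how long a monotone $\Pi^1_2$ operator on $\Pow(\om)$ can take to reach its least fixed point. Assuming projective determinacy ($\PD$), we solve the corresponding problem at every higher level of the analytical hierarchy.

Problems of this kind are as old as the theory of inductive definability. Write $o(\Gamma)$ for the supremum of the closure ordinals of $\Gamma$ operators, and $o(\Gamma\mon)$ for the supremum over the monotone ones. Spector \cite{Sp} proved that $o(\Pi^1_1\mon)=\om_1^{\mathrm{CK}}$. Richter and Aczel \cite{RA} identified $o(\Pi^1_1)$ and $o(\Sigma^1_1)$ as the least $\Pi^1_1$-reflecting and the least $\Sigma^1_1$-reflecting ordinal. Grilliot showed that $o(\Sigma^1_1\mon)=o(\Sigma^1_1)$, and Harrington and Kechris \cite{HK} put his argument in a general form. The non-monotone ordinals of the second level were studied by Aanderaa \cite{Aa} and Cenzer \cite{Ce}. Monotone operators on the side of the hierarchy with the prewellordering property are covered by the theory of Spector pointclasses \cite{Mo}; for example, $o(\Sigma^1_2\mon)$ is the least stable ordinal $\delta^1_2$.

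This leaves the monotone operators in $\Pi^1_2$ and, under $\PD$, those in $\Sigma^1_3$, $\Pi^1_4$, and so on. Grilliot's method does not apply to them. The least fixed point of a monotone $\Pi^1_2$ operator is again $\Pi^1_2$, so these operators define nothing new, and yet their iterations can be very long. Martin \cite{Ma} gave lower bounds, showing among other things that $o(\Pi^1_2\mon)$ is nonprojectible. Aguilera and Welch \cite{AW} gave upper bounds at all of these levels, and deduced that the monotone ordinals are smaller than the non-monotone ones; some of these inequalities had been obtained, but not published, by Aanderaa. As far as we know, the exact value was not known in any of these cases.

The same operators govern the strength of determinacy. Welch \cite{We1,We2} located the winning strategies for $\Sigma^0_3$ games at a level $L_\gamma$, which he described using infinite nestings of $\Sigma_2$-elementary extensions in illfounded models. Hachtman \cite{Ha} then showed that $L_\gamma$ is the least $\beta$-model of the scheme $\PMI$ of boldface monotone induction, and that $\Sigma^0_3$ determinacy is equivalent to the existence of such a model. His proof bounds the length of a monotone induction by a $\Sigma_2$-elementary pair of levels of $L$ lying inside a $\Sigma_1$-correct admissible set. We isolate the part of this hypothesis that is needed, and prove that the resulting bound is attained.

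\begin{Definition}
An \emph{operator} is a map $\Phi:\Pow(\om)\to\Pow(\om)$. It is a \emph{$\Gamma$ operator} if the relation ``$n\in\Phi(X)$'' is in $\Gamma$. Its stages are given by
\[
 \Phi^{<\xi}=\bigcup_{\zeta<\xi}\Phi^\zeta,\qquad \Phi^\xi=\Phi^{<\xi}\cup\Phi(\Phi^{<\xi}).
\]
The \emph{closure ordinal} $o(\Phi)$ is the first $\xi$ with $\Phi^\xi=\Phi^{<\xi}$, and $\Phi^\infty=\Phi^{o(\Phi)}$. A set $X$ is \emph{$\Phi$-closed} if $\Phi(X)\subseteq X$. We call $\Phi$
\begin{itemize}
 \item \emph{monotone} if $X\subseteq Y$ implies $\Phi(X)\subseteq\Phi(Y)$;
 \item \emph{exhaustive} if $\om$ is the only $\Phi$-closed set.
\end{itemize}
We write $o(\Gamma\exh)$ for the supremum of $o(\Phi)$ over exhaustive $\Gamma$ operators $\Phi$.
\end{Definition}

An exhaustive operator need not be monotone. It amounts to a multi-valued choice function on $\Pow(\om)$, and its iteration is Zermelo's construction of a (pre)wellordering from that function.

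Recall that $\alpha$ is \emph{stable} if $L_\alpha\pone L$, and \emph{$\Sigma_2$-extendible} if $L_\alpha\ptwo L_\beta$ for some $\beta>\alpha$. Pointclasses are lightface unless printed in bold, and sentences contain no parameters.

\begin{Theorem}\label{mainL}
Let $T$ be the set of $\Sigma_2$ sentences that hold in $L_\alpha$ for every $\Sigma_2$-extendible $\alpha$. Let $\kappa$ be the least stable ordinal with $L_\kappa\models T$. Then
\[
 o(\Pi^1_2\mon)=o(\Pi^1_2\exh)=\kappa,
\]
and $\kappa$ is the closure ordinal of a single monotone $\Pi^1_2$ operator.
\end{Theorem}

Let $M_n$ be the canonical inner model with $n$ Woodin cardinals.

\begin{Theorem}\label{mainM}
Assume $\PD$ and let $n\geq1$. Let $\Gamma$ be $\Sigma^1_{n+2}$ if $n$ is odd, and $\Pi^1_{n+2}$ if $n$ is even. Then Theorem~\ref{mainL} holds with $\Gamma$ in place of $\Pi^1_2$, and with $M_n|\om_1^{M_n}$ and its levels in place of $L$ and its levels. Here formulas may mention the extender sequence.
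\end{Theorem}

The upper bound comes from using monotonicity only once. If $\Phi$ is monotone and $n\in\Phi^\infty$, then no $\Phi$-closed set omits $n$, and this remains true when $\Phi$ is interpreted in a small level of $L$. An iteration carried out in a $\Sigma_2$-extendible level looks closed in the extension. So it must have reached $n$, however incorrect the level may be. That it has done so is recorded by a sentence in $T$. The reflection step here is the one used in \cite{We1} and \cite{Ha}. The practice of approximating a $\Pi^1_2$ operator by its interpretations in levels of $L$ is also taken from \cite{Ha}, where it is traced to \cite{Ma}.

The main new construction is in the lower bound. If a sentence of $T$ fails in a suitable $L_\eta$, then every ordinal below $\eta$ is the least solution in $L_\eta$ of a $\Pi_1$ formula. This gives a prewellordering of length $\eta$ on a set of integers. A $\Pi^1_2$ operator cannot single out the largest such $\eta$, so ours climbs all of these prewellorderings at once, and we must prevent them from blocking one another. To do so we attach to each formula a finite list of tests, and ignore the formula at those $\eta$ where a test fails. Finitely many tests turn out to be enough to remove any block.

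We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}, in both cases for an abstract hierarchy. In Section~\ref{sec:models} we apply the result to $L$, to $M_n$, and to Welch's $L_\gamma$, where it gives the closure ordinal of the monotone $\neg\Game\Sigma^0_3$ operators that occur in the proof of $\Sigma^0_3$ determinacy. We finish by placing $\kappa$ among the non-monotone closure ordinals.

\section{Bounding closure ordinals}\label{sec:upper}
Fix a set $A$. For $\alpha\geq1$ let $N_\alpha=(J^A_\alpha,\in,A\cap J^A_\alpha)$. We call these structures \emph{levels}, and do not distinguish a level from its universe. Formulas are in the language $\{\in,\dot A\}$, and have no parameters other than those displayed.

We need only the first facts about this hierarchy \cite{Je,SZ}, and no condensation. The levels are transitive and rudimentarily closed, and form a continuous increasing chain with $N_\alpha\cap\ON=\om\alpha$. The level $N_\alpha$ and its definable subsets belong to $N_{\alpha+1}$. The sequence of earlier levels, the $\Sigma_1$ satisfaction relation, and a $\Sigma_1$ Skolem function are $\Sigma_1$-definable over $N_\alpha$, uniformly in $\alpha$. In particular, ``$u$ is a level'' is $\Sigma_1$. For a level $u$, the statement ``$u$ is stable'', meaning that $u$ is $\Sigma_1$-elementary in the universe, is $\Pi_1$.

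We shall often use two kinds of persistence. A $\Sigma_2$ formula passes up from $N_\alpha$ to $N_\beta$ when $N_\alpha\pone N_\beta$. A $\Pi_2$ formula that holds in cofinally many levels below a limit $\eta$ holds in $N_\eta$.

Call $\eta$ \emph{good} if $\om\eta=\eta$ and $N_\eta\models$ ``every set is countable''. The first condition says that $N_\eta\models$ ``$N_\xi$ exists for every ordinal $\xi\geq 1$''. So goodness is expressed by a $\Pi_2$ sentence, and it passes to suprema and to $\Sigma_1$-elementary sublevels.

\begin{Definition}\label{def:hier}
Fix a good ordinal $\Omega$. An ordinal $\alpha<\Omega$ is \emph{stable} if $N_\alpha\pone N_\Omega$. It is \emph{extendible} if $N_\alpha\ptwo N_\beta$ for some $\beta$ with $\alpha<\beta<\Omega$. Let $T$ be the set of $\Sigma_2$ sentences true in $N_\alpha$ for all extendible $\alpha$.

We say $N_\Omega$ is a \emph{hierarchy for} an adequate pointclass $\Lambda$ if the following hold.
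\begin{enumerate}[(H1)]
 \item If $R\subseteq\om\times\Pow(\om)$ is in $\Lambda$, then $R\cap N_\Omega$ is $\Sigma_1$-definable over $N_\Omega$.
 \item If $W\subseteq\Pow(\om)\cap N_\Omega$ is $\Sigma_1$-definable over $N_\Omega$ and $B$ is arithmetical, then
 \[
  \{\la n,X\ra\in\om\times\Pow(\om)\mid(\exists w\in W)B(n,X,w)\}\in\Lambda.
 \]
 \item There is a stable $\kappa<\Omega$ with $N_\kappa\models T$.
\end{enumerate}
\end{Definition}

Note that $X$ ranges over all subsets of $\om$ in (H2). Note also that (H3) holds as soon as some ordinal is both stable and extendible. The example to keep in mind is $L_{\om_1^L}$, with $\Lambda=\Sigma^1_2$.

For this section and the next, $N_\Omega$ is a hierarchy for $\Lambda$, the dual pointclass of $\Lambda$ is $\Gamma$, and $\kappa$ is the least ordinal as in (H3).

\begin{Theorem}\label{upper}
$o(\Gamma\mon)\leq o(\Gamma\exh)\leq\kappa$.
\end{Theorem}

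We use extendibility in the following form.

\begin{Lemma}\label{reflect}
Suppose $\alpha<\beta$, $N_\alpha\ptwo N_\beta$ and $p\in N_\alpha$. If $\chi$ is $\Sigma_2$ and $N_\beta\models\chi(N_\alpha,p)$, then there is $\alpha'<\alpha$ such that $p\in N_{\alpha'}\pone N_\alpha$ and $N_\alpha\models\chi(N_{\alpha'},p)$.
\end{Lemma}
\begin{proof}
The statement ``there is a stable level $u$ with $p\in u$ and $\chi(u,p)$'' is $\Sigma_2$. It holds in $N_\beta$, with $u=N_\alpha$, and therefore in $N_\alpha$.
\end{proof}

For a sentence $\theta$ of any complexity, let $\theta^+$ be the $\Sigma_2$ sentence ``some stable level satisfies $\theta$''. By the lemma, if $\theta$ holds in $N_\alpha$ for all extendible $\alpha$, then $\theta^+\in T$, and so $N_\kappa\models\theta^+$. Thus:
\begin{equation}\tag{$*$}\label{star}
 \parbox{.82\textwidth}{A sentence true in $N_\alpha$ for every extendible $\alpha$ is true in $N_\lambda$ for some stable $\lambda<\kappa$.}
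\end{equation}

\begin{Corollary}\label{limit}
$\kappa$ is a limit of stable ordinals.
\end{Corollary}
\begin{proof}
By \eqref{star}, each sentence of $T$ holds at some stable ordinal below $\kappa$. The supremum $\lambda$ of the stable ordinals below $\kappa$ is stable, and $N_\lambda\models T$ by persistence. So $\lambda=\kappa$.
\end{proof}

Let $\psi(n,X)$ be a formula that is either $\Sigma_1$ or $\Pi_1$, and let $N$ be a level. A \emph{run of $\psi$ in $N$} is a function $s\in N$, with domain an ordinal, such that for each $\xi$ in its domain,
\[
 s(\xi)=Y\cup\{n\in\om\mid N\models\psi(n,Y)\},\quad\text{where }Y=\bigcup_{\zeta<\xi}s(\zeta).
\]
Any two runs in $N$ agree on their common domain. Let $I_\psi(N)$ be the set of integers that belong to a value of some run in $N$. It is definable over $N$, uniformly in $N$.

\begin{Lemma}\label{closed}
Suppose $\alpha<\beta$ and $N_\alpha\ptwo N_\beta$. If $n\in\om$ and $N_\beta\models\psi(n,I_\psi(N_\alpha))$, then $n\in I_\psi(N_\alpha)$.
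\end{Lemma}
\begin{proof}
The formula $(\exists X)(X=I_\psi(u)\wedge\psi(n,X))$ is $\Sigma_2$ in $u$ and $n$. By Lemma~\ref{reflect} there is $\alpha'<\alpha$ such that $N_{\alpha'}\pone N_\alpha$ and $N_\alpha\models\psi(n,Y)$, where $Y=I_\psi(N_{\alpha'})$.

Let $s$ be the union of the runs in $N_{\alpha'}$. It is definable over $N_{\alpha'}$, so it belongs to $N_\alpha$. It is a run in $N_\alpha$, because $\psi$ is absolute between the two levels. The union of its values is $Y$.

By Lemma~\ref{reflect} again, $Y\in N_{\alpha''}\pone N_\alpha$ for some $\alpha''<\alpha$. The set $\{m\mid N_\alpha\models\psi(m,Y)\}$ is definable over $N_{\alpha''}$, and hence belongs to $N_\alpha$. So $s$ can be extended by one step in $N_\alpha$, and the new value contains $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\Phi$ be a monotone $\Gamma$ operator and let $\xi<o(\Phi)$. Choose $n\in\Phi^\xi\setminus\Phi^{<\xi}$, and define a $\Gamma$ operator $\Psi$ by
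\[
 m\in\Psi(X)\iff m\in\Phi(X)\ \text{ or }\ n\in X.
\]
A $\Psi$-closed set is $\Phi$-closed, so by monotonicity it includes $\Phi^\infty$. It therefore contains $n$, and so equals $\om$. Thus $\Psi$ is exhaustive. The stages of $\Psi$ and $\Phi$ agree up to and including $\xi$, so $\xi<o(\Psi)$. This proves the first inequality.

Now let $\Psi$ be any exhaustive $\Gamma$ operator. By (H1), fix a $\Pi_1$ formula $\psi$ that defines ``$n\in\Psi(X)$'' over $N_\Omega$. Suppose $N_\alpha\ptwo N_\beta$ with $\alpha<\beta<\Omega$, and put $X=I_\psi(N_\alpha)$. If $n\in\Psi(X)$, then $N_\beta\models\psi(n,X)$ by downward absoluteness, and so $n\in X$ by Lemma~\ref{closed}. Hence $X$ is $\Psi$-closed, and $X=\om$.

So every extendible level satisfies the sentence ``each integer belongs to a value of some run of $\psi$''. By \eqref{star}, this sentence holds in $N_\lambda$ for some stable $\lambda<\kappa$. By stability, the runs in $N_\lambda$ are initial segments of the true sequence of stages of $\Psi$. Their lengths are less than $\lambda$. Therefore $\Psi^{<\lambda}=\om$, and $o(\Psi)\leq\lambda<\kappa$.
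\end{proof}

\section{Monotone inductions from failures of extendibility}\label{sec:lower}
For good $\eta$ and a $\Pi_1$ formula $\psi(v)$, let $f_\eta(\psi)$ be the least $\xi<\eta$ with $N_\eta\models\psi(\xi)$. If there is none, put $f_\eta(\psi)=\eta$. Since $\Pi_1$ formulas are downward absolute,
\begin{equation}\tag{$**$}\label{incr}
 \eta\leq\eta'\implies f_\eta(\psi)\leq f_{\eta'}(\psi).
\end{equation}
An ordinal $\xi<\eta$ is \emph{described in $N_\eta$} if $\xi=f_\eta(\psi)$ for some $\psi$.

Our first lemma says that the descriptions can only run out at an extendible ordinal. A similar link between repetition and $\Sigma_2$-extendibility is familiar from Welch's analysis of infinite time Turing machines \cite{We0}. Some care is needed in the proof, because $N_\eta$ may fail to be admissible.

\begin{Lemma}\label{gap}
Suppose $\eta$ is good, and $\alpha<\eta$ is the least ordinal not described in $N_\eta$. Then $N_\alpha\pone N_\eta$, and $N_\alpha\ptwo N_\beta$ for some $\beta$ with $\alpha<\beta\leq\eta$.
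\end{Lemma}
\begin{proof}
Clearly $\alpha>0$. For each $\xi<\alpha$ fix $\psi_\xi$ with $f_\eta(\psi_\xi)=\xi$.

\begin{Claim}
$N_\alpha\pone N_\eta$.
\end{Claim}
\begin{proof}
Let $\mu$ be the supremum of the $\nu\leq\alpha$ with $N_\nu\pone N_\eta$. Either $\mu=0$, or $N_\mu\pone N_\eta$ and $\mu$ is good. Suppose for a contradiction that $\mu<\alpha$.

Let $H$ be the set of elements that are $\Sigma_1$-definable in $N_\eta$ from finitely many ordinals $\leq\mu$. Using the Skolem function, $H\pone N_\eta$. Each nonempty member of $H$ is the range of a function on $\om$ that lies in $H$, so $H$ is transitive. Each member of $H$ belongs to a level with index in $H$, and all such levels are in $H$. Hence $H=N_\nu$, where $\nu=H\cap\ON>\mu$. The choice of $\mu$ now gives $\nu>\alpha$. So there are a $\Sigma_1$ formula $\varphi$ and ordinals $\xi_1,\dots,\xi_r\leq\mu$ such that $\alpha$ is the unique $y$ with $N_\eta\models\varphi(y,\xi_1,\dots,\xi_r)$.

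Let $u\in N_\eta$ be any level containing $\alpha$. Then $\xi_i$ is the least ordinal satisfying $\psi_{\xi_i}$ in $u$. Indeed, $\psi_{\xi_i}(\xi_i)$ passes down to $u$. For $\zeta<\xi_i$, the $\Sigma_1$ statement $\neg\psi_{\xi_i}(\zeta)$ passes down to $N_\mu$, and from there up to $u$.

Let $\chi(v)$ be the $\Pi_1$ formula saying that every level containing $v$ satisfies the following:
\begin{quote}
for all $y,x_1,\dots,x_r$, if each $x_i$ is the least ordinal satisfying $\psi_{\xi_i}$, and $\varphi(y,x_1,\dots,x_r)$ holds, then $y=v$.
\end{quote}
By the previous paragraph and the upward absoluteness of $\varphi$, we have $N_\eta\models\chi(\alpha)$. Any level large enough to satisfy $\varphi(\alpha,\xi_1,\dots,\xi_r)$ shows that $\chi(\zeta)$ fails for $\zeta<\alpha$. So $\alpha=f_\eta(\chi)$, a contradiction.
\end{proof}

In particular $\alpha$ is good. Let $S$ be the set of $\Sigma_1$ formulas $\varphi(v)$ that hold in $N_\alpha$ of every ordinal. If $\varphi\in S$, then $N_\eta\models\varphi(\alpha)$, since otherwise $\neg\varphi$ would describe $\alpha$. Let $\beta_\varphi$ be the least $\nu>\alpha$ with $N_\nu\models\varphi(\alpha)$, and put $\beta=\sup_{\varphi\in S}\beta_\varphi$. Then $\alpha<\beta\leq\eta$, and so $N_\alpha\pone N_\beta$.

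\begin{Claim}\label{sentences}
Every $\Pi_2$ sentence true in $N_\alpha$ is true in $N_\beta$.
\end{Claim}
\begin{proof}
Suppose $N_\alpha\models(\forall x)(\exists y)\delta(x,y)$, where $\delta$ is $\Delta_0$. Let $x_0\in N_\beta$, and choose $\varphi\in S$ with $x_0\in N_{\beta_\varphi}$. Let $\varphi'(v)$ say that there are levels $u\in u'$ such that
\[
 v\in u,\qquad u\models\varphi(v),\qquad(\forall x\in u)(\exists y\in u')\delta(x,y).
\]
For each $v<\alpha$ there is a level $u\in N_\alpha$ meeting the first two conditions. In $N_\eta$ the third is met by $u'=N_\alpha$, so by $\Sigma_1$-elementarity it is also met by some $u'\in N_\alpha$. Thus $\varphi'\in S$.

Let $u,u'\in N_\beta$ witness $\varphi'(\alpha)$. Then $N_{\beta_\varphi}\subseteq u$, so $\delta(x_0,y)$ holds for some $y\in u'\subseteq N_\beta$.
\end{proof}

It remains to allow parameters. Each $\xi<\alpha$ is the unique ordinal $v$ that satisfies, in $N_\alpha$, the $\Sigma_2$ formula
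\[
 \psi_\xi(v)\ \wedge\ \text{some level containing $v$ satisfies }(\forall\zeta<v)\neg\psi_\xi(\zeta).
\]
(For $v=\xi$, the second conjunct is witnessed in $N_\eta$ by $N_\alpha$, and it reflects because it is $\Sigma_1$.) Every element of $N_\alpha$ is $\Sigma_1$-definable there from ordinals. So each $p\in N_\alpha$ is the unique solution in $N_\alpha$ of a $\Sigma_2$ formula $D_p$.

Suppose $\theta$ is $\Pi_2$ and $N_\alpha\models\theta(p)$. The $\Pi_2$ sentence $(\forall x)(D_p(x)\to\theta(x))$ holds in $N_\beta$ by Claim~\ref{sentences}, and $D_p(p)$ holds there by persistence. So $N_\beta\models\theta(p)$. Since $\Sigma_2$ formulas also pass upward, $N_\alpha\ptwo N_\beta$.
\end{proof}

\begin{Theorem}\label{lower}
There is a monotone $\Gamma$ operator $\Phi$ with $o(\Phi)\geq\kappa$.
\end{Theorem}
\begin{proof}
A \emph{name} is a pair $a=\la t,\psi\ra$, where $\psi$ is a $\Pi_1$ formula in one free variable and $t$ is a finite set of pairs of such formulas. The members of $t$ are the \emph{tests} of $a$. We identify names with integers by a recursive bijection. For good $\eta$, the \emph{value} of $a$ at $\eta$ is
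\[
 |a|_\eta=\begin{cases}
  f_\eta(\psi)&\text{if $f_\eta(\psi)<\eta$ and $f_\eta(\chi)=f_\eta(\chi')$ for all $\la\chi,\chi'\ra\in t$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
So $|a|_\eta<\eta$ always.

For a $\Sigma_2$ sentence $\sigma$, let $C_\sigma$ be the set of good $\eta<\Omega$ with $N_\eta\models\neg\sigma$. Define an operator $\Phi_\sigma$ on sets of names by
\[
 a\notin\Phi_\sigma(X)\iff(\exists\eta\in C_\sigma)(\exists c)\bigl[\,|c|_\eta<|a|_\eta\ \wedge\ (\forall b\in X)\ |b|_\eta<|c|_\eta\,\bigr].
\]
Each $\Phi_\sigma$ is monotone. Let $\Phi$ run all of them side by side:
\[
 \la\sigma,a\ra\in\Phi(X)\iff a\in\Phi_\sigma(\{b\mid\la\sigma,b\ra\in X\}).
\]
Then $\Phi$ is monotone, and $o(\Phi)\geq o(\Phi_\sigma)$ for all $\sigma$.

The relation $|b|_\eta<|c|_\eta$ on names is uniformly definable over $N_\eta$. So the set $W$ of reals coding pairs
\[
 \bigl\la\sigma,\{\la b,c\ra\mid|b|_\eta<|c|_\eta\}\bigr\ra,\qquad\eta\in C_\sigma,
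\]
is $\Sigma_1$-definable over $N_\Omega$. By (H2), $\Phi$ is a $\Gamma$ operator.

Let $\lambda<\kappa$ be stable. By Corollary~\ref{limit}, it suffices to show that $o(\Phi)\geq\lambda$. By the minimality of $\kappa$, some $\sigma\in T$ fails in $N_\lambda$. Fix this $\sigma$ and write $C=C_\sigma$, so that $\lambda\in C$. Since $\kappa$ is stable and $N_\kappa\models\sigma$, the sentence $\sigma$ holds in $N_\eta$ whenever $\kappa\leq\eta\leq\Omega$. Thus $C\subseteq\kappa$. Goodness and $\neg\sigma$ are $\Pi_2$, so $C$ contains the supremum of each of its nonempty subsets.

\begin{Claim}\label{alldesc}
If $\eta\in C$, then every ordinal below $\eta$ is described in $N_\eta$.
\end{Claim}
\begin{proof}
Otherwise Lemma~\ref{gap} gives an extendible $\alpha$ with $N_\alpha\pone N_\eta$. Then $N_\alpha\models\sigma$, since $\sigma\in T$. So $N_\eta\models\sigma$, contrary to $\eta\in C$.
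\end{proof}

For a set $X$ of names, put $h_\eta(X)=\sup\{|b|_\eta+1\mid b\in X\}$. If $\eta\in C$, then by the claim every ordinal below $\eta$ is the value at $\eta$ of a name with no tests. The definition of $\Phi_\sigma$ therefore simplifies to
\begin{equation}\tag{$\dagger$}\label{op}
 a\in\Phi_\sigma(X)\iff(\forall\eta\in C)\ |a|_\eta\leq h_\eta(X).
\end{equation}

Say that $\eta,\eta'\in C$ \emph{agree below $\xi$} if $\min(f_\eta(\psi),\xi)=\min(f_{\eta'}(\psi),\xi)$ for all $\psi$. The next claim provides a description of $\xi$ that lasts for as long as all descriptions of smaller ordinals do.

\begin{Claim}\label{persist}
Let $\xi<\eta\in C$. There is a formula $\psi$ such that $f_{\eta'}(\psi)=\xi$ for every $\eta'\in C$ with $\eta'\geq\eta$ that agrees with $\eta$ below $\xi$.
\end{Claim}
\begin{proof}
Let $E$ be the set of these $\eta'$, and let $\bar\eta=\sup E\in C$. We first check that $\bar\eta\in E$. If $f_\eta(\chi)\geq\xi$, then $f_{\bar\eta}(\chi)\geq\xi$ by \eqref{incr}. If $f_\eta(\chi)=\zeta<\xi$, then $\chi(\zeta)$ holds in $N_{\eta'}$ for every $\eta'\in E$, and so in their union $N_{\bar\eta}$. Together with \eqref{incr}, this gives $f_{\bar\eta}(\chi)=\zeta$.

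By Claim~\ref{alldesc}, choose $\psi$ with $f_{\bar\eta}(\psi)=\xi$. For $\eta'\in E$ we have $f_{\eta'}(\psi)\leq\xi$ by \eqref{incr}, and $f_{\eta'}(\psi)\geq\xi$ because $\eta'$ and $\bar\eta$ agree below $\xi$.
\end{proof}

We can now show that the induction does not stop early.

\begin{Claim}\label{noblock}
If $X$ is $\Phi_\sigma$-closed, then $h_\eta(X)=\eta$ for all $\eta\in C$.
\end{Claim}
\begin{proof}
Write $h_\eta$ for $h_\eta(X)$; always $h_\eta\leq\eta$. Call $\eta\in C$ \emph{short} if $h_\eta<\eta$. Suppose there is a short ordinal, and let $\eta_0$ be the least one.

Let $\xi$ be least such that some short $\eta^*$ agrees with $\eta_0$ below $\xi$ and has $h_{\eta^*}=\xi$, and fix such an $\eta^*$. Considering $\eta_0$ itself, we see that $\xi$ exists and $\xi\leq h_{\eta_0}<\eta_0$. By minimality, every short $\eta$ that agrees with $\eta_0$ below $\xi$ has $h_\eta\geq\xi$. For each $\zeta\leq\xi$, let $\psi_\zeta$ be the formula given by Claim~\ref{persist} for $\zeta$ and $\eta_0$. We will add tests to $\psi_\xi$ to obtain a name in $\Phi_\sigma(X)\setminus X$.

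Let $D$ be the set of short ordinals that do not agree with $\eta_0$ below $\xi$. For $\eta\in D$, put
\[
 d(\eta)=\min\{f_{\eta_0}(\chi)\mid f_{\eta_0}(\chi)<f_\eta(\chi)\}.
\]
Then $d(\eta)<\xi$, and $\eta$ agrees with $\eta_0$ below $d(\eta)$. By \eqref{incr}, the function $d$ is non-increasing on $D$. Hence it takes only finitely many values.

For each value $\zeta$ of $d$, let $\eta_\zeta'$ be the least $\eta\in D$ with $d(\eta)=\zeta$, and choose $\chi_\zeta$ with
\[
 f_{\eta_0}(\chi_\zeta)=\zeta<f_{\eta'_\zeta}(\chi_\zeta).
\]
Let $t$ be the finite set of the pairs $\la\psi_\zeta,\chi_\zeta\ra$, for $\zeta$ a value of $d$. Put $a=\la t,\psi_\xi\ra$. We check that $|a|_\eta\leq h_\eta$ for each $\eta\in C$.
\begin{itemize}
 \item If $\eta$ is not short, then $|a|_\eta<\eta=h_\eta$.
 \item If $\eta$ is short and agrees with $\eta_0$ below $\xi$, then $|a|_\eta\leq f_\eta(\psi_\xi)=\xi\leq h_\eta$.
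 \item If $\eta\in D$, let $\zeta=d(\eta)$. As $\eta$ agrees with $\eta_0$ below $\zeta$, we have
 \[
  f_\eta(\psi_\zeta)=\zeta<f_{\eta'_\zeta}(\chi_\zeta)\leq f_\eta(\chi_\zeta).
 \]
 So one of the tests fails at $\eta$, and $|a|_\eta=0$.
\end{itemize}
By \eqref{op}, $a\in\Phi_\sigma(X)\subseteq X$.

Now consider $\eta^*$. For each test $\la\psi_\zeta,\chi_\zeta\ra$ we have $f_{\eta_0}(\psi_\zeta)=f_{\eta_0}(\chi_\zeta)=\zeta<\xi$. Since $\eta^*$ agrees with $\eta_0$ below $\xi$, all the tests succeed at $\eta^*$. Also $f_{\eta^*}(\psi_\xi)=\xi<\eta^*$. Thus $|a|_{\eta^*}=\xi$, and $a\in X$ gives $h_{\eta^*}>\xi$. This contradicts the choice of $\eta^*$.
\end{proof}

Finally, \eqref{op} and induction on $\xi$ show that $|a|_\lambda\leq\xi$ for all $a\in\Phi_\sigma^\xi$. So $h_\lambda(\Phi_\sigma^{<\xi})\leq\xi$ for every $\xi$. For $\xi=o(\Phi_\sigma)$ the set $\Phi_\sigma^{<\xi}$ is $\Phi_\sigma$-closed, and Claim~\ref{noblock} gives $\lambda\leq o(\Phi_\sigma)\leq o(\Phi)$.
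\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give the general form of our result.

\begin{Corollary}\label{general}
If $N_\Omega$ is a hierarchy for $\Lambda$, and $\Gamma$ is the dual of $\Lambda$, then
\[
 o(\Gamma\mon)=o(\Gamma\exh)=\kappa,
\]
where $\kappa$ is the least stable ordinal with $N_\kappa\models T$. Some monotone $\Gamma$ operator has closure ordinal exactly $\kappa$.
\end{Corollary}

\section{Hierarchies from inner models}\label{sec:models}
It remains to verify (H1)--(H3) in the cases of interest.

\begin{proof}[Proof of Theorem~\ref{mainL}]
Take $A=\emptyset$, $\Omega=\om_1^L$ and $\Lambda=\Sigma^1_2$. Then (H1) follows from Shoenfield absoluteness. A set of reals that is $\Sigma_1$ over $L_\Omega$ is $\Sigma^1_2$, and $\Sigma^1_2$ is closed under existential real quantification, so (H2) holds. By the L\"owenheim--Skolem theorem in $L$, there are $\alpha<\beta<\Omega$ with $L_\alpha\prec L_\beta\prec L_\Omega$. This gives (H3), and Corollary~\ref{general} applies.

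The ordinal so obtained is the one named in the theorem. Indeed, in either the $J$- or the $L$-hierarchy, stable ordinals and both members of a $\Sigma_2$-elementary pair satisfy $\om\xi=\xi$, and for such $\xi$ we have $J_\xi=L_\xi$. Moreover $L_\Omega\pone L$, so restricting to ordinals below $\Omega$ changes neither $T$ nor the least stable level satisfying it.
\end{proof}

For the higher levels we quote some standard facts about $M_n$. Assume $\PD$, so that $M_n$ exists \cite{MSW}. Let $\Lambda_n$ be $\Pi^1_{n+2}$ for odd $n$, and $\Sigma^1_{n+2}$ for even $n$.

\begin{Fact}\label{mice}
Let $n\geq1$.
\begin{enumerate}
 \item The restriction of a $\Lambda_n$ relation to the reals of $M_n$ is $\Sigma_1$-definable, without parameters, over $M_n|\om_1^{M_n}$.
 \item There is a $\Pi^1_{n+1}$ set $I$ such that a real of $M_n$ belongs to $I$ if and only if it codes a proper initial segment of $M_n$ that projects to $\om$.
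 \item If $R(v,x)$ is in $\Lambda_n$, then so is $(\exists v\in\mathbb{R}\cap M_n)R(v,x)$.
\end{enumerate}
\end{Fact}

Item (1) is the computation of projective truth by Woodin's genericity iterations; see \cite[\S4]{St1} and \cite[\S7]{St2}. Write the relation as $n$ real quantifiers followed by a $\Sigma^1_2$ matrix. The $\Sigma_1$ definition asks for an initial segment that satisfies $\mathsf{ZFC}^-$, has $n$ Woodin cardinals, and verifies the relation when its quantifiers are read in the successive collapses of these cardinals. Item (2) is the basis of Steel's wellordering of the reals of $M_n$ \cite{St1}; the set $I$ is given by his projective iterability condition. For (3), the reals of $M_n$ form the $\Sigma^1_{n+2}$ set $C_{n+2}$ when $n$ is even, and the set $Q_{n+2}$ when $n$ is odd \cite{St1}. In the odd case, closure of $\Pi^1_{n+2}$ under existential quantification over $Q_{n+2}$ is proved in \cite{KMS}.

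\begin{proof}[Proof of Theorem~\ref{mainM}]
Let $A$ be the extender sequence of $M_n$, and let $\Omega=\om_1^{M_n}$. The levels $N_\alpha$ are then the initial segments of $M_n$ with their top extenders removed. We check that $N_\Omega$ is a hierarchy for $\Lambda_n$. Condition (H1) is Fact~\ref{mice}(1), and (H3) follows from the L\"owenheim--Skolem theorem in $M_n$.

For (H2), let $W$ be defined over $N_\Omega$ by the $\Sigma_1$ formula $\varphi$. The initial segments that project to $\om$ are cofinal in $N_\Omega$, and each has a code in $M_n$. So $(\exists w\in W)B(n',X,w)$ holds if and only if there is a real $v\in M_n\cap I$ such that the level coded by $v$ contains a real $w$ which satisfies $\varphi$ there and has $B(n',X,w)$. The last condition is arithmetical in $v,n',X$. The whole relation is therefore in $\Lambda_n$, by Fact~\ref{mice}(2) and (3). Now apply Corollary~\ref{general}.
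\end{proof}

We turn to the operators that arise from $\Sigma^0_3$ games. Welch's ordinal $\gamma$ is the least ordinal that is the wellfounded ordinal of an $\om$-model of $\mathsf{KP}$ in which
\[
 L_{\zeta_i}\ptwo L_{s_i}\quad(i\in\om),
\]
for some standard $\zeta_0\leq\zeta_1\leq\cdots$ and nonstandard $s_0>s_1>\cdots$. Define $\gamma^X$ in the same way for the hierarchy $L[X]$. A nesting for $L[X]$ restricts to one for $L$, so $\gamma\leq\gamma^X$. We use the following results of \cite{We2} and \cite{Ha}.
\begin{enumerate}[(a)]
 \item $L_\gamma$ is the first level of $L$ that is a $\beta$-model of $\PMI$. It is a union of admissible sets, and satisfies ``every set is countable''.
 \item If $X\in L_\gamma$ and Player I wins a $\Sigma^0_3(X)$ game, then I has a winning strategy in $L_\gamma$.
 \item For each $\Sigma_1$ formula $\varphi$, the relation $L_{\gamma^X}[X]\models\varphi(n,X)$ is $\Game\Sigma^0_3$.
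\end{enumerate}
Item (c) is the relativized form of Welch's theorem on the $\Sigma_1$ theory of $L_\gamma$. The game that proves it is given uniformly in $X$ in the last theorem of \cite{Ha}.

\begin{Corollary}
The structure $L_\gamma$ is a hierarchy for $\Game\Sigma^0_3$. Hence $o(\neg\Game\Sigma^0_3\mon)$ is the least $\kappa$ such that $L_\kappa\pone L_\gamma$ and $L_\kappa$ satisfies every $\Sigma_2$ sentence that holds in $L_\alpha$ whenever $L_\alpha\ptwo L_\beta$ and $\alpha<\beta<\gamma$. This ordinal is less than $\gamma$.
\end{Corollary}
\begin{proof}
Condition (H1) follows from (a) and (b). By (a), the condition $\eta<\gamma$ is $\Sigma_1$ over every $L_{\gamma^X}[X]$, uniformly in $X$. So a set of reals that is $\Sigma_1$ over $L_\gamma$ has a single $\Sigma_1$ definition over all the $L_{\gamma^X}[X]$. Now (c) gives (H2).

For (H3), take a nesting as above with wellfounded ordinal $\gamma$. Then $L_{\zeta_1}\pone L_\gamma$. Suppose a $\Sigma_2$ sentence $\sigma$ fails in $L_{\zeta_1}$. The pair $\zeta_1,s_1$ shows that $L_{s_0}$ satisfies the $\Sigma_1$ sentence ``$\sigma$ fails in some $\Sigma_2$-extendible level''. So $L_{\zeta_0}$ satisfies it too, and $\sigma\notin T$. Thus $L_{\zeta_1}\models T$.
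\end{proof}

Our last theorem compares $\kappa$ with the non-monotone ordinals. To close all $\Gamma$ operators, a stable level must actually be extendible. To close the monotone ones, it need only satisfy the $\Sigma_2$ sentences that extendible levels have in common. The hypothesis holds in $L$ and in each $M_n$. In these cases the second inequality is the theorem of Aguilera and Welch \cite{AW}; see also \cite{Aa,Ce} for the non-monotone ordinals of the second level.

\begin{Theorem}
Let $N_\Omega$ be a hierarchy for $\Lambda$, and let $\Gamma$ be the dual of $\Lambda$. Suppose some ordinal is both stable and extendible, and let $\pi$ be the least such. Then
\[
 o(\Lambda)<o(\Gamma\mon)<o(\Gamma)=\pi.
\]
\end{Theorem}
\begin{proof}
Consider the sentence ``there is a stable level $u$ such that, for all $\Sigma_1$ formulas $\psi$ and all $n$, if $\psi(n,I_\psi(u))$ then $n\in I_\psi(u)$''. It is $\Sigma_2$, by the uniform definability of $\Sigma_1$ satisfaction. If $N_\alpha\ptwo N_\beta$ with $\alpha<\beta$, then it holds in $N_\beta$ by Lemma~\ref{closed}, and hence in $N_\alpha$. So it belongs to $T$, and is witnessed in $N_\kappa$ by some $N_\lambda$ with $\lambda$ stable. By (H1), every $\Lambda$ operator closes by stage $\lambda$. Thus $o(\Lambda)\leq\lambda<\kappa$.

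Fix $\beta$ with $\pi<\beta<\Omega$ and $N_\pi\ptwo N_\beta$. By Lemma~\ref{reflect} there is a stable ordinal below $\pi$. The set $T$ is $\Pi_1$ over $N_\Omega$, so it is definable over any stable level, and therefore $T\in N_\pi$. Since $N_\pi\models T$, Lemma~\ref{reflect} with parameter $T$ gives a smaller stable level satisfying $T$. So $\kappa<\pi$.

Let $\Psi$ be a $\Gamma$ operator, defined over $N_\Omega$ by a $\Pi_1$ formula $\psi$. By stability, $I_\psi(N_\pi)=\Psi^{<\xi}$ for some $\xi\leq\pi$. This set is $\Psi$-closed, by Lemma~\ref{closed} and downward absoluteness. So $o(\Gamma)\leq\pi$.

For the reverse inequality, write $f=f_\pi$. By Lemma~\ref{gap} and the minimality of $\pi$, every $\xi<\pi$ is a value of $f$. Working in $N_\Omega$, define an operator on sets $X$ of pairs of $\Pi_1$ formulas. Put $\la\chi,\psi\ra\in\Theta(X)$ if, whenever $r$ maps the field of $X$ onto an ordinal $\xi$ and $X=\{\la\chi',\psi'\ra\mid r(\chi')\leq r(\psi')\}$, we have:
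\begin{itemize}
 \item $\psi$ is not in the field of $X$, and $\psi(\xi)$ holds;
 \item either $\chi$ is in the field of $X$, or $\chi(\xi)$ holds.
\end{itemize}
This is a $\Pi_1$ condition, so by (H2) it is the restriction to $N_\Omega$ of a $\Gamma$ operator $\Theta$. Using the stability of $\pi$, induction on $\xi\leq\pi$ gives
\[
 \Theta^{<\xi}=\{\la\chi,\psi\ra\mid f(\chi)\leq f(\psi)<\xi\}.
\]
These sets increase strictly with $\xi$, so $o(\Theta)\geq\pi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aa} S. Aanderaa, \emph{Inductive definitions and their closure ordinals}, Generalized Recursion Theory (Oslo, 1972), North-Holland, 1974.
\bibitem{AW} J. P. Aguilera and P. D. Welch, \emph{Monotone versus non-monotone projective operators}, Bull. London Math. Soc. 57 (2025).
\bibitem{Ce} D. Cenzer, \emph{Ordinal recursion and inductive definitions}, Generalized Recursion Theory (Oslo, 1972), North-Holland, 1974.
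\bibitem{Ha} S. J. Hachtman, \emph{$\Sigma^0_3$ determinacy and $\boldsymbol{\Pi}^1_2$ monotone induction}, arXiv preprint, September 2015.
\bibitem{HK} L. A. Harrington and A. S. Kechris, \emph{On monotone vs.\ nonmonotone induction}, Bull. Amer. Math. Soc. 82 (1976).
\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972).
\bibitem{KMS} A. S. Kechris, D. A. Martin and R. M. Solovay, \emph{Introduction to $Q$-theory}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.
\bibitem{Ma} D. A. Martin, \emph{$\Pi^1_2$ monotone inductive definitions}, Cabal Seminar 77--79, Lecture Notes in Math. 839, Springer, 1981.
\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.
\bibitem{MSW} S. M\"uller, R. Schindler and W. H. Woodin, \emph{Mice with finitely many Woodin cardinals from optimal determinacy hypotheses}, J. Math. Log. 20 (2020); arXiv:1902.05890.
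\bibitem{RA} W. Richter and P. Aczel, \emph{Inductive definitions and reflecting properties of admissible ordinals}, Generalized Recursion Theory (Oslo, 1972), North-Holland, 1974.
\bibitem{SZ} R. Schindler and M. Zeman, \emph{Fine structure}, Handbook of Set Theory, Springer, 2010.
\bibitem{Sp} C. Spector, \emph{Inductively defined sets of natural numbers}, Infinitistic Methods (Warsaw, 1959), Pergamon, 1961.
\bibitem{St1} J. R. Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic 74 (1995).
\bibitem{St2} J. R. Steel, \emph{An outline of inner model theory}, Handbook of Set Theory, Springer, 2010.
\bibitem{We0} P. D. Welch, \emph{Eventually infinite time Turing machine degrees: infinite time decidable reals}, J. Symbolic Logic 65 (2000).
\bibitem{We1} P. D. Welch, \emph{Weak systems of determinacy and arithmetical quasi-inductive definitions}, J. Symbolic Logic 76 (2011).
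\bibitem{We2} P. D. Welch, \emph{$G_{\delta\sigma}$-games and generalized computation}, arXiv:1509.09135.
\end{thebibliography}

\end{document}
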